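# Short proofs of the limit theorem and the tail bound for a kernel-embedding test of elliptical distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Li (2024) test for an elliptical distribution by embedding the length and direction of the standardized data in a tensor product of reproducing kernel Hilbert spaces. Their theory has two main results: asymptotic normality of the embedded operator in fixed dimension, and a tail bound in growing dimension. We derive both from one elementary inequality for affine perturbations of the feature map. The tail bound is proved under the original assumptions and in a stronger form, with a dimension-free rate and no truncation parameter. The limit theorem is proved with the original covariance operator, with moment and Lipschitz conditions in place of Fréchet differentiability. This replacement loses no case in which the kernels are characteristic, because we show that the differentiability hypothesis then never holds.

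## 1. Introduction

Many multivariate procedures are justified only for elliptically distributed data, so it is useful to have a test of this assumption. A random vector is elliptical when, after standardization, its direction is uniform on the sphere and independent of its length. The main technical difficulty in testing this is that the standardization is estimated from the same data.

Several tests are available. Manzotti, Pérez and Quiroz (2002) check the uniformity of the direction, and Huffer and Park (2007) use a chi-square statistic. For high dimensions, Zhang and Feng (2026) use correlations between radius and direction, and Wu et al. (2026) use kurtosis. Tang and Li (2024), hereafter TL, check uniformity and independence together through a kernel embedding $\Sigma_{U\Theta}$ and its estimate $\breve\Sigma_{U\Theta}$. Tang, Ma and Li (2025) use the Kullback–Leibler divergence instead, and remark that the differentiability assumed by TL may fail.

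This paper concerns the two main theorems of TL. Their Theorem 2 gives the limit law of $\sqrt n(\breve\Sigma_{U\Theta}-\Sigma_{U\Theta})$, through a von Mises expansion and four lemmas on influence functions and polar coordinates. Their Theorem 5 is a tail bound for unknown mean and covariance. It involves four rate functions, a free parameter $\epsilon$ and an exceptional probability $n(c_6\epsilon)^d$, and yields consistency when $\log n\prec d\prec n^{1/4}$. TL defer the detailed proofs to a supplement, which we have not consulted. We use none of their lemmas, and we know of no other proof of either theorem.

The idea is as follows. Both operators are averages of one function $\Phi$, and estimating the mean and covariance moves all observations by the same affine map. A move of size $t$ changes $\Phi(w)$ by at most a multiple of
$$\min\{1,tG(w)\},\qquad G(w)=(1+|w|)(1+1/|w|).$$
This bound is integrable after division by $t$, so dominated convergence gives the limit theorem. It is also bounded and increasing in $t$. Hence a single use of McDiarmid's inequality controls the sampling error and the plug-in error together, and observations near the center need no separate treatment.

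The ingredients are classical. Expansion in a finite-dimensional estimated parameter follows Randles (1982) and de Wet and Randles (1987). Dürre, Vogel and Tyler (2014) control estimated directions by inverse moments of the radius. Gretton et al. (2012) apply McDiarmid's inequality to kernel embeddings, and TL give a similar bound for known mean and covariance.

Section 2 sets up the problem and proves the perturbation inequality. Section 3 treats the asymptotic distribution and Section 4 the concentration bound; neither depends on the other. Section 5 discusses the kernels. The result on Fréchet differentiability, which neither proof uses, is proved in the Appendix.

## 2. The test statistic and its feature map

### 2.1. Notation and assumptions

Let $X_1,\dots,X_n$ be i.i.d. copies of $X\in\mathbb R^d$, $d\ge2$, with mean $\mu$ and nonsingular covariance matrix $\Sigma$. Write $E_n$ for the sample average, $\hat\mu=E_nX$ and $\hat\Sigma=E_n[(X-\hat\mu)(X-\hat\mu)^{\mathsf T}]$. We use $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for Hilbert norms and the operator norm of a matrix. Put
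$$W(x)=\Sigma^{-1/2}(x-\mu),\qquad W=W(X),\qquad U=|W|,\qquad \hat W=\hat\Sigma^{-1/2}(X-\hat\mu).$$
If $\hat\Sigma$ is singular, $\hat W$ may be defined arbitrarily.

Let $g$ send a unit vector to its polar angles, let $\Theta=g(W/U)$, and let $P_0$ be the image under $g$ of the uniform law on the sphere. Let $\kappa_U,\kappa_\Theta$ be positive definite kernels for the length and the angles, with reproducing kernel Hilbert spaces $\mathcal H_U,\mathcal H_\Theta$. Set
$$\tilde\kappa_\Theta(\cdot,\theta)=\kappa_\Theta(\cdot,\theta)-\int\kappa_\Theta(\cdot,\theta')\,dP_0(\theta'),\qquad \Phi(w)=\kappa_U(\cdot,|w|)\otimes\tilde\kappa_\Theta\big(\cdot,g(w/|w|)\big),$$
where $0/|0|$ denotes a fixed unit vector. The two operators of TL are
$$\Sigma_{U\Theta}=E\Phi(W),\qquad \breve\Sigma_{U\Theta}=E_n\Phi(\hat W).$$
They belong to $\mathcal H=\mathcal H_U\otimes\mathcal H_\Theta$, whose norm is the Hilbert–Schmidt norm. The test statistic is $n\|\breve\Sigma_{U\Theta}\|^2$.

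The following are Assumptions 1–4 of TL. Their constants do not depend on $n$ or $d$.

**Assumption 1.** The eigenvalues of $\Sigma$ lie in $[\lambda_-,\lambda_+]\subset(0,\infty)$.

**Assumption 2.** $E\exp\{y^{\mathsf T}(X-\mu)\}\le\exp(\sigma^2|y|^2/2)$ for all $y\in\mathbb R^d$.

**Assumption 3.** $W$ has a density bounded by $c^d$.

**Assumption 4.** We have $0\le\kappa_U\le M_U$ and $0\le\kappa_\Theta\le M_\Theta$. For $u,u'\ge0$ and unit vectors $v,v'$,
$$\|\kappa_U(\cdot,u)-\kappa_U(\cdot,u')\|\le L_U|u-u'|,\qquad \|\kappa_\Theta(\cdot,g(v))-\kappa_\Theta(\cdot,g(v'))\|\le d^{-1}L_V|v-v'|.$$

### 2.2. Affine perturbations

For an affine map $\eta(w)=a+Bw$, let $|\eta|=\max(|a|,\|B\|)$, so that $|\eta(w)|\le|\eta|(1+|w|)$. When $\hat\Sigma$ is nonsingular, $\hat W=\hat\Sigma^{-1/2}\Sigma^{1/2}(W-E_nW)$. That is,
$$\hat W=W+\hat\eta(W),\qquad \hat B=(\hat\Sigma^{-1/2}-\Sigma^{-1/2})\Sigma^{1/2},\qquad \hat a=-(I+\hat B)E_nW.\tag{2.1}$$

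**Lemma 1.** *Under Assumption 4, let $K=4L_V\max(L_U,M_U^{1/2})$. Then $\|\Phi\|\le K/(2d)$ everywhere. For $w\neq0$ and any $w'$,*
$$\|\Phi(w')-\Phi(w)\|\le (K/d)(1+1/|w|)\,|w'-w|.\tag{2.2}$$
*Consequently,*
$$\|\Phi(w+\eta(w))-\Phi(w)\|\le (K/d)\min\{1,|\eta|\,G(w)\}.\tag{2.3}$$

*Proof.* Write $\alpha(u)=\kappa_U(\cdot,u)$ and $\beta(v)=\tilde\kappa_\Theta(\cdot,g(v))$. Then $\|\alpha\|\le M_U^{1/2}$. Since $\beta(v)$ is the average of $\kappa_\Theta(\cdot,g(v))-\kappa_\Theta(\cdot,g(v'))$ over unit vectors $v'$, we also have $\|\beta\|\le2L_V/d$. This gives the bound on $\|\Phi\|$.

Let $v,v'$ be the directions of $w,w'$. Then
$$|w|\,|v'-v|\le\big||w|v'-w'\big|+|w'-w|\le2|w'-w|.$$
Now (2.2) follows from the identity
$$\Phi(w')-\Phi(w)=\{\alpha(|w'|)-\alpha(|w|)\}\otimes\beta(v')+\alpha(|w|)\otimes\{\beta(v')-\beta(v)\}.$$
Combining (2.2) with the bound on $\|\Phi\|$ gives (2.3). ∎

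**Lemma 2.** *Under Assumption 3, $EG(W)\le2+\sqrt d+4c$.*

*Proof.* We have $G(W)=2+U+U^{-1}$ and $EU^2=d$. A ball of radius $s$ lies in a cube of side $2s$, and $d\ge2$. Hence $P(U<s)\le\min\{1,(2cs)^d\}\le\min\{1,(2cs)^2\}$, and
$$EU^{-1}=\int_0^\infty s^{-2}P(U<s)\,ds\le4c.\qquad∎$$

## 3. Asymptotic distribution

In this section $d$ is fixed, so the factor $d^{-1}$ in Assumption 4 is immaterial.

### 3.1. The influence function

A locally Lipschitz map from an open subset of $\mathbb R^d$ to a Hilbert space is differentiable almost everywhere (Rademacher's theorem; see Benyamini and Lindenstrauss, 2000, Chapter 6). By (2.2), the derivative $\dot\Phi(w)$ therefore exists for almost every $w$, and
$$\|\dot\Phi(w)\eta(w)\|\le(K/d)\,|\eta|\,G(w).\tag{3.1}$$

Let $H(z)$ be the derivative of $S\mapsto S^{-1/2}$ at $\Sigma$ in the direction $(z-\mu)(z-\mu)^{\mathsf T}-\Sigma$. Define $W^\star(x,z)=-W(z)+H(z)(x-\mu)$ and
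$$\Sigma^\star_{U\Theta}(z)=\Phi(W(z))-\Sigma_{U\Theta}+E\big[\dot\Phi(W)W^\star(X,z)\big].\tag{3.2}$$

For $C^2$ kernels, (3.2) is the influence function in Theorem 2 of TL. To see this, let $F_0$ be the law of $X$, and standardize $x$ by the mean and covariance of $(1-\varepsilon)F_0+\varepsilon\delta_z$. The derivative of the resulting vector at $\varepsilon=0$ is $W^\star(x,z)$. The derivatives of its length and angles are, by definition, TL's $U^\star(x,z)$ and $\Theta^\star(x,z)$. Polar coordinates are smooth off a hyperplane, so when $X$ has a density the product rule turns the last term of (3.2) into
$$E\big[\dot\kappa_U(\cdot,U)U^\star(X,z)\otimes\tilde\kappa_\Theta(\cdot,\Theta)+\kappa_U(\cdot,U)\otimes\dot\kappa_\Theta(\cdot,\Theta)^{\mathsf T}\Theta^\star(X,z)\big].$$
This is their expression.

### 3.2. Asymptotic distribution of the test statistic

We use the law of large numbers and the central limit theorem for i.i.d. elements of a separable Hilbert space. They require a finite first and second moment of the norm, respectively (Hsing and Eubank, 2015, Section 7.7). The space $\mathcal H$ is separable by Assumption 4.

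**Theorem 1.** *Suppose that Assumption 4 holds, $X$ has a density, $E|X|^4<\infty$ and $EU^{-1}<\infty$. Then*
$$\sqrt n(\breve\Sigma_{U\Theta}-\Sigma_{U\Theta})\xrightarrow{\mathcal D}N(0,\Gamma),\qquad \Gamma=E\big[\Sigma^\star_{U\Theta}(X)\otimes\Sigma^\star_{U\Theta}(X)\big].$$

By Lemma 2, the condition $EU^{-1}<\infty$ holds whenever the density is bounded.

*Proof.* By (2.1), $\hat\eta$ is a smooth function of the first two sample moments, and it vanishes at their expectations. The finite-dimensional delta method gives
$$\hat\eta=E_n\eta^\star_X+o_P(n^{-1/2})=O_P(n^{-1/2}),\qquad \eta_z^\star(w)=-W(z)+H(z)\Sigma^{1/2}w.$$
Here $\eta^\star_X$ is centered and square integrable, and $\eta_z^\star(W(x))=W^\star(x,z)$.

Let
$$r_n(w)=\sup_{0<|\eta|<n^{-1/4}}\frac{\|\Phi(w+\eta(w))-\Phi(w)-\dot\Phi(w)\eta(w)\|}{|\eta|}.$$
This is measurable, since a countable dense set of $\eta$ gives the same supremum. By differentiability, $r_n(W)\to0$ almost surely. By (2.3) and (3.1), $r_n(W)\le2(K/d)G(W)$, which is integrable. Thus $Er_n(W)\to0$, and Markov's inequality gives $E_nr_n(W)=o_P(1)$.

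Put $J_n\eta=E_n[\dot\Phi(W)\eta(W)]$ and $J\eta=E[\dot\Phi(W)\eta(W)]$. These are linear maps on a finite-dimensional space, so $J_n\to J$ in norm almost surely, by (3.1) and the law of large numbers. With probability tending to one, $|\hat\eta|<n^{-1/4}$, and then
$$\|\breve\Sigma_{U\Theta}-E_n\Phi(W)-J_n\hat\eta\|\le|\hat\eta|\,E_nr_n(W)=o_P(n^{-1/2}).$$
Therefore
$$\breve\Sigma_{U\Theta}-\Sigma_{U\Theta}=E_n\big[\Phi(W)-\Sigma_{U\Theta}+J\eta_X^\star\big]+o_P(n^{-1/2}).$$
The summand is $\Sigma^\star_{U\Theta}(X)$, which is centered and square integrable. The central limit theorem completes the proof. ∎

Under ellipticity $\Sigma_{U\Theta}=0$. The continuous mapping theorem then gives the null limit $\sum_j\lambda_jZ_j^2$ of the test statistic, where the $\lambda_j$ are the eigenvalues of $\Gamma$ and the $Z_j$ are independent standard normal variables.

### 3.3. The differentiability hypothesis

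In place of the conditions of Theorem 1, TL assume that the kernels are $C^2$ and that
$$T(F)=\int\Phi\big(\Sigma(F)^{-1/2}(x-\mu(F))\big)\,dF(x)$$
is Fréchet differentiable at $F_0$ in the uniform metric. Here $\mu(F)$ and $\Sigma(F)$ are the mean and covariance of $F$.

Their test also requires both kernels to be characteristic. This means that $P\mapsto\int\kappa(\cdot,x)\,dP(x)$ is defined and injective on all probability measures; such a kernel is necessarily bounded. For these kernels, the next result shows that the original hypothesis covers no case that Theorem 1 omits.

**Proposition 1.** *Let $\kappa_U,\kappa_\Theta$ be bounded, continuous and characteristic. Suppose $P(X=\mu)=0$, so that the direction of $W$ is defined. Then $T$ is not Fréchet differentiable at $F_0$ in the uniform metric.*

The proof is in the Appendix.

## 4. Uniform concentration bounds

### 4.1. Three standard inequalities

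**(a) Sample second moments.** Let $Z\in\mathbb R^m$ satisfy $EZZ^{\mathsf T}=I$, and let the sub-Gaussian norm of $v^{\mathsf T}Z$ be at most $\tau$ for every unit vector $v$. There is $\gamma=\gamma(\tau)>0$ such that
$$P(\|E_nZZ^{\mathsf T}-I\|>s)\le2\cdot9^m e^{-\gamma ns^2},\qquad 0<s\le1.$$
Indeed, the norm is at most twice the maximum of $|E_n(v^{\mathsf T}Z)^2-1|$ over a $1/4$-net of the sphere with at most $9^m$ points. Bernstein's inequality applies at each point. No centering of $Z$ is needed. See Vershynin (2012, proof of Theorem 5.39).

**(b) Löwner's inequality.** If $0\prec A\preceq B$, then $B^{-1/2}\preceq A^{-1/2}$ (Bhatia, 1997, Section V.1).

**(c) McDiarmid's inequality.** Suppose a function $R$ of $n$ independent variables changes by at most $b$ when any one of them is changed. Then $P(R>ER+b\sqrt{nu/2})\le e^{-u}$ for $u>0$ (McDiarmid, 1989).

### 4.2. The bound for unknown $\mu$ and $\Sigma$

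**Theorem 2.** *Under Assumptions 1–4 there is a constant $C$, depending only on the constants in those assumptions, such that for all $n\ge1$, $d\ge2$ and $u>0$,*
$$P\left(\|\breve\Sigma_{U\Theta}-\Sigma_{U\Theta}\|>C\sqrt{\frac{d+u}{dn}}\right)\le3e^{-u}.$$

*Proof.* The vector $Z=(1,W^{\mathsf T})^{\mathsf T}$ satisfies the conditions of (a) with $m=d+1$, and with $\tau$ depending only on $\sigma^2/\lambda_-$. Let $s=2\sqrt{(d+u)/(\gamma n)}$.

If $s>1/4$, Lemma 1 gives $\|\breve\Sigma_{U\Theta}-\Sigma_{U\Theta}\|\le K/d\le4Ks/d$, which suffices. So let $s\le1/4$. Since $9^{d+1}\le e^{4d}$, the event
$$\mathcal E=\{\|E_nZZ^{\mathsf T}-I\|\le s\}$$
has probability at least $1-2e^{-u}$.

On $\mathcal E$, the blocks $E_nW$ and $E_nWW^{\mathsf T}-I$ have norm at most $s$. Since
$$\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}=E_nWW^{\mathsf T}-(E_nW)(E_nW)^{\mathsf T},$$
we get $(1-2s)\Sigma\preceq\hat\Sigma\preceq(1+2s)\Sigma$. As $|(1\pm2s)^{-1/2}-1|\le2s$, inequality (b) yields
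$$-2s\,\Sigma^{-1/2}\preceq\hat\Sigma^{-1/2}-\Sigma^{-1/2}\preceq2s\,\Sigma^{-1/2}.$$
Let $t=2s\sqrt{\lambda_+/\lambda_-}$. By (2.1), $\|\hat B\|\le t$ and $|\hat a|\le(1+t)s\le t$. Thus $|\hat\eta|\le t$, and (2.3) shows that on $\mathcal E$,
$$\frac dK\|\breve\Sigma_{U\Theta}-\Sigma_{U\Theta}\|\le R:=\frac dK\|E_n\Phi(W)-E\Phi(W)\|+E_n\min\{1,tG(W)\}.$$

The variable $R$ contains no estimated parameter, and changing one observation changes it by at most $2/n$. By independence, $E\|E_n\Phi(W)-E\Phi(W)\|^2\le E\|\Phi(W)\|^2/n$. Lemmas 1 and 2 therefore give
$$ER\le\frac1{2\sqrt n}+t(2+\sqrt d+4c).$$
By (c), with probability at least $1-3e^{-u}$,
$$\|\breve\Sigma_{U\Theta}-\Sigma_{U\Theta}\|\le\frac Kd\left\{\frac1{2\sqrt n}+t(2+\sqrt d+4c)+\sqrt{\frac{2u}n}\right\}\le C\sqrt{\frac{d+u}{dn}}.\qquad∎$$

To recover the statements of TL, recall their rate functions:
$$f_1=c_1\sqrt{\frac{d\{\log(2d)+u\}}n},\qquad f_2=c_2d\max\left\{\Big(\frac{d+u}n\Big)^{1/4},\Big(\frac{d+u}n\Big)^{1/2}\right\}+c_3\sqrt d,$$
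$$f_3=c_4d\sqrt{\frac{d+u}n},\qquad f_4=c_9\sqrt{\frac un}+c_{10}\sqrt{\frac1n}.$$

**Corollary 1** (Theorems 5 and 6 of TL). *Under Assumptions 1–4 there are positive constants $c_1,\dots,c_{10}$, free of $n$ and $d$, such that for all $\epsilon,u>0$,*
$$P\left(\big|\|\breve\Sigma_{U\Theta}\|-\|\Sigma_{U\Theta}\|\big|\ge\Big(c_7+\frac{2c_8}{\epsilon d}\Big)(f_3f_2+c_5f_1)+f_4\right)\le n(c_6\epsilon)^d+7e^{-u}.$$
*Moreover, $\|\breve\Sigma_{U\Theta}\|-\|\Sigma_{U\Theta}\|=O_P(n^{-1/2})$ along every sequence $d=d_n\ge2$, and in particular when $\log n\prec d\prec n^{1/4}$.*

*Proof.* Choose any positive constants with $c_3c_4c_7\ge C$. The threshold then exceeds $Cd^{3/2}\sqrt{(d+u)/n}$, which is $d^2$ times the threshold in Theorem 2. The reverse triangle inequality gives the first assertion. The second follows from Theorem 2 and $(d+u)/d\le1+u$. ∎

## 5. Discussion

Assumption 4 holds, for example, when $\kappa_U$ is Gaussian and $\kappa_\Theta(g(v),g(v'))=\exp(-|v-v'|^2/d^2)$. Two features of this assumption matter when choosing kernels.

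First, by Lemma 1, the factor $d^{-1}$ forces both operators to have norm $O(1/d)$. Consistency is therefore automatic when $d\to\infty$, and the informative quantity is $d\|\breve\Sigma_{U\Theta}-\Sigma_{U\Theta}\|$. Theorem 2 shows that this also tends to zero in probability when $d=o(\sqrt n)$. If the factor $d^{-1}$ is removed from Assumption 4, applying Theorem 2 to $\kappa_\Theta/d^2$ gives consistency in the same range.

Second, the assumption requires the angular feature map to be continuous on the sphere. The Gaussian kernel in the angles themselves does not have this property, because the last angle jumps from $-\pi$ to $\pi$. That kernel falls outside our theorems. It also falls outside Theorem 5 of TL and, when $\kappa_U$ is characteristic, outside their Theorem 2 by Proposition 1.

The jump has a first-order effect. Take Gaussian kernels in $u$ and $\theta$, let $d=2$ and $w=|w|(\sin\theta,\cos\theta)^{\mathsf T}$, and let $W$ have the standard normal density $f$. Integration by parts in $w_1$ gives
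$$\frac{\partial}{\partial s}E\Phi(W+se_1)\Big|_{s=0}-E[\dot\Phi(W)e_1]=\int_0^\infty\kappa_U(\cdot,u)f(0,-u)\,du\otimes\{\kappa_\Theta(\cdot,\pi)-\kappa_\Theta(\cdot,-\pi)\}\ne0.$$
This boundary term does not appear in (3.2). A kernel that is smooth on the sphere avoids it.

## Appendix: Proof of Proposition 1

Suppose $T$ has a Fréchet derivative $L$ at $F_0$. Then, uniformly over distributions $Q$ with finite second moments,
$$T((1-\varepsilon)F_0+\varepsilon Q)-T(F_0)=\varepsilon L(Q-F_0)+o(\varepsilon).\tag{A.1}$$
Since $T$ is bounded, fixing one small $\varepsilon$ shows that $L(Q-F_0)$ is bounded in $Q$. Hence the left side of (A.1) tends to zero uniformly in $Q$ as $\varepsilon\to0$.

Fix a positive definite matrix $A$, and put $Y=A(X-\mu)$ and $\Theta_Y=g(Y/|Y|)$. There is $t_0>0$ such that $B=(tA)^{-2}-\Sigma$ is positive definite for $0<t\le t_0$. With $Q=N(\mu,\Sigma+B/\varepsilon)$, the mixture in (A.1) has mean $\mu$ and covariance $(tA)^{-2}$. As $\Phi$ is bounded, letting $\varepsilon\to0$ gives $E\Phi(tY)=T(F_0)$. Comparing $t=t_0$ with the limit $t\downarrow0$, we obtain
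$$E[\kappa_U(\cdot,t_0|Y|)\otimes\tilde\kappa_\Theta(\cdot,\Theta_Y)]=\kappa_U(\cdot,0)\otimes E\tilde\kappa_\Theta(\cdot,\Theta_Y).\tag{A.2}$$

For $h\in\mathcal H_\Theta$, define
$$\tilde h=h-\int h\,dP_0,\qquad m=E\tilde h(\Theta_Y),\qquad \nu(D)=E\big[\tilde h(\Theta_Y)1\{t_0|Y|\in D\}\big].$$
The signed measure $\nu-m\delta_0$ has total mass zero, so it is a multiple of a difference of two probability measures. Applying (A.2) to $h$ shows that its $\kappa_U$-embedding vanishes. Since $\kappa_U$ is characteristic, $\nu=m\delta_0$. But $\nu(\{0\})=0$, so $m=0$.

This holds for every $h$, and $\kappa_\Theta$ is characteristic, so $\Theta_Y\sim P_0$. Thus $Y/|Y|$ is uniform on the sphere for every positive definite $A$.

Let $q$ be the value of $Y_1^2/|Y|^2$ when $A=I$. By uniformity, $0<q<1$ almost surely. When $A=\operatorname{diag}(2,1,\dots,1)$, the value is $4q/(1+3q)$, which exceeds $q$ almost surely. Yet both variables must have mean $1/d$. This is a contradiction. ∎
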